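# On the Tomography of Sparse Multicast Trees in Scale Free Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the layer structure of the multicast tree that joins the largest hub of a scale free network to $M$ random clients. The network has $N$ nodes and degree exponent $2<\lambda<3$, and $M$ is arbitrary between $N^\varepsilon$ and $N$. We prove that two recursions give the joint distribution of layer, network degree and tree degree, with vanishing relative error. The power law with exponential cut-off in the layers of the network is a marginal of this distribution. A tree with $M\ll N$ clients behaves differently from its network. Its degree distribution is a cascade of power laws whose exponents start at 2 and increase towards $\lambda$. The fraction of its branching nodes that have $d$ children tends to $1/(d(d-1))$, whatever the value of $\lambda$. Its layer sizes have three regimes rather than two.

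## 1 Introduction

Cohen, Dolev, Havlin, Kalisky, Mokryn and Shavitt [1] studied the layers around the largest hub of a Molloy–Reed network [2]. A mean field calculation led them to a power law with an exponential cut-off in each layer, and to layer sizes that grow rapidly and then decay exponentially. From simulations and Internet data they concluded that multicast trees behave similarly (see also [3]).

The layers of the network are now well understood. Shao et al. [4] derived a generating function recursion for them and hypothesized that it remains valid for $\lambda<3$. Related recursions appear in [5], and typical distances were found rigorously in [6].

Rigorous work on the degrees of shortest path trees concerns the tree that spans all nodes. Achlioptas, Clauset, Kempe and Moore [7] computed the degree distribution of the breadth-first tree, for minimum degree three, with additive error $N^{1-c}$. Cohen, Gonen and Wool [8] showed that this tree keeps the exponent $\lambda$, and Bhamidi et al. [9] treated random link weights. These results do not describe a tree with few clients, which can be smaller than the error term. Sparse sets of targets have been studied by mean field arguments and simulation [10]. The proposal that a multicast tree has about $M^{0.8}$ links [11] has been examined on model trees [12, 13].

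This paper treats every number of clients from $N^\varepsilon$ to $N$. Theorem 1 gives the tomography of the tree. For $M=N$, summing it over layers returns the formula of [7]. For $M\ll N$ it has three consequences.

- The tree does not inherit the exponent $\lambda$. Its degree exponents are $1+(\lambda-1)/(1+(\lambda-2)^{2j+1})$, $j=0,1,2,\dots$, on explicit consecutive ranges of degrees (Theorem 2).
- Its branching nodes follow the universal law $1/(d(d-1))$ (Theorem 3).
- Its layer sizes stay on a plateau for about $\log\log(N/M)/|\log(\lambda-2)|$ layers. This determines its size up to $O(M)$ (Theorem 4).

Section 2 sets up the model. Section 3 analyzes the layers of the network, and Section 4 those of the tree. Appendix A solves the recursion on which Section 4 rests.

## 2 Background

### 2.1 Graph Generation

Node $v$ has $k_v\ge1$ stubs (the open connections of [1]). All $D=\sum_v k_v$ stubs are paired uniformly at random, and loops and parallel links are kept. The root is a node of the largest degree $K$. Put $\theta=\lambda-2\in(0,1)$, and let $N(k)$ be the number of nodes of degree at least $k$. We assume throughout that, for constants $c_1,c_2>0$,

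$$K\ge c_1N^{1/(1+\theta)},\qquad c_1Nk^{-1-\theta}\le N(k)\le c_2Nk^{-1-\theta}\quad(1\le k\le K).\tag{A}$$

Only Theorem 3 needs the further condition

$$N(k)\sim c_0Nk^{-1-\theta}\quad\text{whenever }k\to\infty\text{ and }k=o(K).\tag{B}$$

Independent degrees with $P(k)\propto k^{-\lambda}$, $k\ge m$, satisfy (B) in probability. They satisfy (A) with probability arbitrarily close to one for suitable $c_1,c_2$ [14, Ch. 10].

Fix $\varepsilon\in(0,1)$ and put

$$\eta=\varepsilon(1-\theta)/4,\qquad t_*=N^{-1/(1+\theta)},\qquad a=N^\eta t_*,\qquad \zeta=N^{-\theta\eta/7}.$$

The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, are positive and depend only on $\lambda,\varepsilon,c_1,c_2$. An event is *likely* if its probability tends to one, and *very likely* if it fails with probability $N^{-\omega(1)}$. We write $x=y\pm z$ for $|x-y|\le z$, and $L(t)=2+\log(1/t)$.

### 2.2 Cut-Off Effect

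With $\sum'$ denoting a sum over non-root nodes, define

$$G(t)=\frac1D{\sum}'k_v(1-t)^{k_v-1},\qquad \Phi(t)=1-G(t),\qquad t_0=0,\quad t_{l+1}=\Phi(t_l).\tag{1}$$

The function $\Phi$ is increasing and concave, and $t_1=K/D\asymp t_*^\theta$. So it has a unique fixed point $t_\infty\in(0,1]$. Also $\Phi(xt)\le x\Phi(t)$ for $x\ge1$, so $\Phi$ does not amplify relative errors. Summing (A) over dyadic ranges of degrees gives

$$\begin{gathered}\Phi(t)\asymp t^\theta\ \text{ on }[t_*,1],\qquad \Phi'(t)\asymp t^{\theta-1}\ \text{ on }[a/2,3/4],\\ \Phi'(t)\lesssim t^{\theta-1},\quad|\Phi''(t)|\lesssim t^{\theta-2},\quad G(t),\Phi'(t)\gtrsim(1-t)^C\ \text{ on }(0,1].\end{gathered}\tag{2}$$

In particular $a\ll t_1\ll\Phi(a)\ll\zeta$, each by a power of $N$.

Fix a small constant $b$ such that $\max(2t,t^{(1+\theta)/2})\le\Phi(t)\le1/2$ on $[a/2,b]$. An orbit of $\Phi$ started at $t\in[a,b]$ enters $[b,1/2]$ within $O(\log L(t))$ steps. By concavity and (2),

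$$c(t_\infty-t)^C\le t_\infty-\Phi(t)\le(1-b)(t_\infty-t)\qquad(b\le t\le t_\infty).\tag{3}$$

Hence $\Phi'(t_\infty)\le1-b$.

## 3 Tomography of Scale Free Networks

### 3.1 Model Description

We expose the network by breadth-first search. A first-in, first-out queue initially holds the stubs of the root. Each step removes the first stub and reveals its partner. If the partner belongs to a new node, that node becomes a child of the first stub's node, and its other stubs join the queue in a fixed order. Otherwise the partner is deleted from the queue.

We use the clocks of [7] (see also [15]). Every stub has an independent uniform label in $(0,1)$. The partner is the unmatched stub of smallest label, other than the stub being served, and this label is the *time* of the step. The resulting pairing is uniform.

Let $t_{\rm end}$ be the time at which the queue empties, and let $\tau_v$ be the smallest label of $v$. A non-root node $v$ is found at time $\tau_v$ if $\tau_v\le t_{\rm end}$.

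Let $\hat\Phi(t)$ be the first time, not before $t$, by which all stubs in the queue at time $t$ are matched. Put $\hat t_0=0$ and $\hat t_{l+1}=\hat\Phi(\hat t_l)$. Layer $l$ then consists of the nodes with $\hat t_{l-1}<\tau_v\le\hat t_l$.

### 3.2 Analysis

**Lemma 1.** *Very likely, the following hold.*

1. *$\hat\Phi(t)=(1\pm\zeta)\Phi(t)$ for $t=0$ and for $a/2\le t\le\min(t_{\rm end},t_\infty)$.*
2. *$t_{\rm end}\ge t_\infty-\zeta/b$.*
3. *Step $n$ occurs at time $(1\pm\zeta)n/D$ for $Da/2\le n\le3D\Phi(a)$.*

*Proof.* Continue the pairing from arbitrary stubs after $t_{\rm end}$, and let $W(s)$ count the unmatched stubs at time $s$. When $w$ pairs remain, a step occurs at rate $(2w-1)/(1-s)$. So $W(s)/2$ lies stochastically between $\mathrm{Bin}(D/2,(1-s)^2)$ and $1+\mathrm{Bin}(D/2-1,(1-s)^2)$. With $\zeta_0=N^{-\theta\eta/3}\ll\zeta^2$, Chernoff's bound gives

$$W(s)=D(1-s)^2\pm\zeta_0D\max(s,a).$$

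This proves 3.

For $s\ge t$, let $S(t,s)$ count the stubs with label above $s$ on non-root nodes with $\tau_v>t$. Its mean is $D(1-s)G(t)$. The variable $D-S(t,s)$ is a sum of independent terms in $[0,K]$. For $t\ge a/2$ its mean has order $D\max(s,\Phi(t))\gtrsim KN^{\theta\eta}$. For $t=0$ it is $K$ plus a binomial variable. Chernoff's bound on a polynomial grid, and monotonicity, give uniformly

$$W(s)-S(t,s)=D(1-s)(\Phi(t)-s)+O\big(\zeta_0D\max(s,\Phi(t))\big).\tag{4}$$

Until time $\hat\Phi(t)$, the stubs of nodes found after time $t$ are matched only as partners. So the left side of (4) is positive for $t\le s<\hat\Phi(t)$ and zero at $s=\hat\Phi(t)$.

If $\hat\Phi(t)<(1-\zeta)\Phi(t)$, the main term at $s=\hat\Phi(t)$ is at least $\zeta^2D\Phi(t)$. If $\hat\Phi(t)>(1+\zeta)\Phi(t)$, the main term at $s=(1+\zeta/2)\Phi(t)$ is at most $-\zeta^2D\Phi(t)/8$. Both contradict (4), which proves 1.

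The search lasts at least $K/2$ steps, so $t_{\rm end}>a$. Since $\hat\Phi(t_{\rm end})=t_{\rm end}$, part 1 and (3) give 2. ∎

**Proposition 2.** *Let $n_k$ be the number of non-root nodes of degree $k$. Very likely, for all $k$ and all $l\ge1$ with $t_\infty-t_l\ge\zeta^{1/2}$, the number of such nodes outside the first $l$ layers is*

$$(1\pm\zeta^{1/4})\,n_ke^{-k/K_l}\pm N^{\varepsilon/2},\qquad 1/K_l=-\log(1-t_l).$$

*Proof.* There are $O(\log N)$ such layers, so $\hat t_l=(1+O(\zeta\log N))t_l$. For fixed $t$, the number of these nodes with $\tau_v>t$ is $\mathrm{Bin}(n_k,(1-t)^k)$. Apply Chernoff's bound at the two extreme values of $\hat t_l$. If $kt_l\le\log^2N$, both means are $(1+o(\zeta^{1/4}))n_k(1-t_l)^k$. Otherwise they are negligible. ∎

This proves the exponential cut-off of [1], with the recursion of [4]. The two regimes follow from (2) and (3). While $t_l\le b$ we have $K_l\asymp N^{\theta^l/(1+\theta)}$, and afterwards $t_\infty-t_l$ decays at least geometrically.

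In the notation of [1], the increment of $1/K_l$ is $\log(1+\chi_l/T_l)$. The value $\chi_l/(\chi_l+T_l)$ used there agrees with it only when $\chi_l\ll T_l$.

## 4 Tomography of Multicast Trees

### 4.1 Tree Generation

Let $N^\varepsilon\le M\le N$ and $p=M/N$. Each non-root node is a client independently with probability $p$. The multicast tree is the union of the paths in the search tree from the root to the clients in its component. From now on, "children" refers to this tree.

The recursion (1) runs away from the root. The tree needs a second one, which runs towards it:

$$Y(t)=f_t\big(Y(\Phi(t))\big),\qquad f_t(y)=G(t)-(1-p)\,G(\min(t+y,1)),\qquad 0\le t\le t_\infty.\tag{5}$$

The map $f_t$ is nondecreasing, concave and $\Phi'(t)$-Lipschitz, and $pG(t)\le f_t\le G(t)$. The derivatives of the iterates $\Phi_j$ of $\Phi$ tend to zero. Hence (5) has a unique bounded nonnegative solution, and it is continuous. Write $U(t)=Y(\Phi(t))$, and note that $U(t)\le1-t$.

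For a set $\mathcal K$ of degrees put

$$J_{\mathcal K,d}(t)=\frac1D\sideset{}{'}\sum_{k_v\in\mathcal K}k_v(1-t)^{k_v-1}\;\mathbb P\Big(\mathrm{Bin}\Big(k_v-1,\frac{U(t)}{1-t}\Big)\ge d\Big),\qquad z_l(\mathcal K,d)=D\int_{t_{l-1}}^{t_l}J_{\mathcal K,d}(t)\,dt.$$

Let $Z_l(\mathcal K,d)$ count the nodes of layer $l$ that have network degree in $\mathcal K$ and at least $d$ children. Let $A_l$ count the tree nodes in layer $l$.

**Theorem 1.** *There is $c>0$ for which the following is likely. For all $l\ge2$ with $t_\infty-t_{l+2}\ge N^{-c}$, all intervals $\mathcal K$ and all $d\ge0$,*

$$A_l=(1\pm N^{-c})\,D\int_{t_{l-1}}^{t_l}Y(t)\,dt,$$

$$(1-N^{-c})\,z_l(\mathcal K,d_+)-N^{\varepsilon/2}\le Z_l(\mathcal K,d)\le(1+N^{-c})\,z_l(\mathcal K,d_-)+N^{\varepsilon/2},$$

*where $d_\pm=d\pm\lfloor dN^{-c}\rfloor$. The same holds for $l=1$ if the nodes found in the first $\lfloor Da\rfloor$ steps are omitted and the integrals start at $a$.*

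Thus $d_\pm=d$ for all $d<N^c$. The case $d=0$ describes the network itself.

We need the following facts about (5), which are proved in Appendix A. Define

$$\hat Y(t)=\inf_{j\ge0}p^{\theta^j}t^{-\theta^{2j}},\qquad \sigma(t)=\sum_{j\ge0}\Phi_j'(t)\,G(\Phi_j(t)).$$

Note that $\hat Y$ is nonincreasing and $t\hat Y(t)$ is nondecreasing.

**Lemma 3.** *Let $a\le t\le t_\infty$.*

1. *We have $t\sigma(t)\lesssim1$ and $0\le p\sigma(t)-Y(t)\lesssim p^2t^{-2-\theta}$. If $t\le b$, then $t\sigma(t)\ge L(t)^{-C}$.*
2. *We have $Y(t)\le\hat Y(t)L(t)^C$. If $t\le1/2$, then $Y(t)\ge\hat Y(t)L(t)^{-C}$. Moreover $t\hat Y(t)\ge\min(p,t^{1+\theta})$.*
3. *Under (B), $t\sigma'(t)/\sigma(t)\to-1$ as $N\to\infty$ and $t\to0$.*

### 4.2 Analysis

We now prove Theorem 1. The difficulty is that membership in the tree depends on the whole future of the search, and on the order of the queue. We cut the queue into thin batches. In each batch we then trap the stubs used by the tree between two uniformly random subsets of almost equal size.

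Let $\delta=N^{-\kappa}$. We take $\kappa>0$ so small that $\delta^C\gg\zeta$ for each of the finitely many constants $C$ below.

**Step 1: batches.** Choose $a=u_0<\dots<u_R=\Phi(a)$, with consecutive ratios in $[1+\delta,1+3\delta]$ and with $t_1$ among the points. Extend the sequence by $u_{i+R}=\Phi(u_i)$. Put $I_i=(u_{i-1},u_i]$ and $\Delta_i=|I_i|$. Let $i_0$ be the first index with $t_\infty-u_{i_0}\le\delta^2$. By (3), $i_0=O(R\log N)$ and $t_\infty-u_{i_0}\ge\delta^C$.

Run $\lfloor Da\rfloor$ steps, and call the nodes found so far *early*. By (4), the queue then has length $D(\Phi(a)-a)+O(\zeta D\Phi(a))$. Cut it into consecutive batches $H_1,\dots,H_R$, with $H_r$ ending at position $\lfloor D(u_r-a)\rfloor$. There are two exceptions: the cut for $u_r=t_1$ follows the last stub of the root, and $H_R$ ends with the queue.

For $i=1,\dots,i_0$, define in turn:

- $V_i$, the new nodes reached from $H_i$;
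- $B_i$, their stubs that are matched to $H_i$, of which node $v$ has $m_v\ge1$;
- $H_{i+R}$, their remaining stubs.

Let $\hat u_0$ be the time of step $\lfloor Da\rfloor$, and $\hat u_i$ the time by which $H_1,\dots,H_i$ are matched. Then $V_i=\{v:\hat u_{i-1}<\tau_v\le\hat u_i\}$ and $\hat u_{i+R}=\hat\Phi(\hat u_i)$. Apart from the early nodes, each layer up to $V_{i_0}$ is a union of sets $V_i$.

A stub of the root or of $H_1,\dots,H_R$ can be deleted as a partner only if its label is below $2\Phi(a)\ll\zeta$. Very likely, $O(j\Phi(a)+\log^2N)$ of the first $j$ stubs have such labels. Lemma 1 therefore gives $|H_r|=D(\Delta_r+O(\zeta u_r))$ and $\hat u_r=(1+O(\zeta))u_r$ for $r\le R$. Iterating $\hat\Phi$,

$$\hat u_i=(1\pm\zeta\log^2N)\,u_i\qquad(i\le i_0).\tag{6}$$

**Step 2: the widths.** We claim that for $i\le i_0$,

$$\Delta_i\ge\delta\,u_i(t_\infty-u_i)/\log^CN.\tag{7}$$

While $u_i\le b$, one application of $\Phi$ shrinks $\log(u_i/u_{i-1})$ by at most a constant factor, by (2). This happens $O(\log\log N)$ times. Afterwards, concavity shows that $\Delta_i/(t_\infty-u_i)$ does not decrease under $i\mapsto i+R$. This proves (7).

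The intervals are also thin. In the variable $\xi=-\log(1-t)$, the map $\Phi$ becomes $\xi\mapsto-\log\sum'(k_v/D)e^{-(k_v-1)\xi}$. This is increasing, concave and positive at zero. So $\xi$ varies by a factor $1+O(\delta)$ on every $I_i$.

Let $I_i^+$ and $I_i^-$ be $I_i$ enlarged and shrunk by $2\zeta u_i\log^2N$ at both ends. For $i\le i_0$ their lengths are $(1\pm\delta)\Delta_i$. On $I_i^+$, each power $(1-t)^j$ is either constant up to a factor $1+O(\delta\log^2N)$, or is $N^{-\omega(1)}$ throughout. Consequently, for $t\in I_i$ and $y\ge0$,

$$\Delta_{i+R}=(1\pm\delta^{2/3})\Phi'(t)\Delta_i,\qquad f_t(y)=(1\pm\delta^{2/3})f_{u_i}(y).\tag{8}$$

For the second relation, write $f_t(y)=D^{-1}\sum'k_v(1-t)^{k_v-1}[1-(1-p)(1-\rho)^{k_v-1}]$ with $\rho=\min(1,y/(1-t))$. The bracket is concave in $\rho$.

**Step 3: counting in one batch.** Mark each stub with probability $\rho$, independently of everything else. Consider a property of a node $v\in V_i$ that depends only on its degree, on whether it is a client, and increasingly on its number of marked stubs in $H_{i+R}$. Let $\varphi(k)$ be the probability of the property for a node of degree $k$ with $k-1$ stubs in $H_{i+R}$.

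Sum over the nodes of $V_i$ with the property. Very likely, both $\sum m_v$ and $\sum\mathbf 1\{m_v=1\}$ equal

$$(1\pm\delta^{1/2})\,\Delta_i{\sum}'k_v(1-u_i)^{k_v-1}\varphi(k_v)\pm\delta^{-2}.\tag{9}$$

To see this, use (6). For an upper bound, take all nodes with $\tau_v\in I_i^+$, weight each by its number of labels in $I_i^+$, and allow marks on all its stubs except the first. For a lower bound, take the nodes with $\tau_v\in I_i^-$ and no other label in $I_i^+$.

Both bounds are sums of independent terms. A node of degree $k$ contributes $k|I_i^\pm|(1-t)^{k-1}\varphi(k)$ to the mean, where $t$ is an endpoint of $I_i^+$. Very likely no weight exceeds $\log^2N$. So Step 2 and Chernoff's bound give (9).

The same two sets of nodes, weighted by $k_v-1$, give

$$|H_{i+R}|=(1\pm\delta^{1/2})\,D(1-u_i)\Delta_{i+R}.\tag{10}$$

Here the weights are very likely at most $2u_i^{-1}\log^2N$. By (2), (7) and (8), the mean exceeds this by a factor of at least $\delta^CN^\eta$.

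**Step 4: two exchangeable sets.** Let $\mathcal A_i\subset H_i$ be the set of stubs that lead from a node to one of its children. Let $\mathcal S$ be the set of nodes not found by time $\hat u_{i_0}$. We define sets $\mathcal A_i^-\subset\mathcal A_i\subset\mathcal A_i^+$ backwards.

For $i_0<i\le i_0+R$, put $\mathcal A_i^-=\emptyset$. Let $\mathcal A_i^+$ contain the stubs of $H_i$ matched to a node of $\mathcal S$ whose component, in the subgraph induced by $\mathcal S$, contains a client.

For $i\le i_0$, call $v\in V_i$ *$\pm$active* if it is a client or has a stub in $\mathcal A_{i+R}^\pm$. Let $\mathcal A_i^+$ contain all stubs of $H_i$ matched to $+$active nodes of $V_i$. Let $\mathcal A_i^-$ contain those matched to $-$active nodes with $m_v=1$. The inclusions follow by induction.

Let $\mathcal F$ record the first $\lfloor Da\rfloor$ steps and all the sets $V_i,B_i$ with $i\le i_0$. Permuting the stubs of one batch $H_j$ preserves the uniform pairing and leaves $\mathcal F$ unchanged. It also preserves the links from $H_i$ to $B_i$ for $i\ne j$, and the links from later batches to $\mathcal S$ and within $\mathcal S$. It therefore acts on $\mathcal A_j^\pm$ by the same permutation. Hence:

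> Given $\mathcal F$, the clients in $V_{j-R}$ (if $j>R$) and its own size, each of $\mathcal A_j^\pm$ is a uniform subset of $H_j$.

We next bound the last batches. At time $t=\hat u_{i_0}$, the queue has $O(D\delta^2)$ stubs by (4), and $W=(1+o(1))D(1-t)^2$. Chernoff's bound gives

$$\sum_{v\in\mathcal S}k_v(k_v-1)=(1+o(1))D(1-t)^2\Phi'(t)\le(1-b/2)W.$$

The remaining stubs are paired uniformly. For $j\le\log^2N$, the expected number of paths from a given queue stub through $j$ nodes of $\mathcal S$ is therefore at most

$$\Big(\sum_{\mathcal S}k_v\Big)\Big(\sum_{\mathcal S}k_v(k_v-1)\Big)^{j-1}(W-2j)^{-j}\le2(1-b/2)^{j-1}.$$

Put $\beta=M\delta^2\log N$. By Markov's inequality, the following is likely:

$$\begin{gathered}\text{no such path has }\lfloor\log^2N\rfloor\text{ nodes},\qquad\textstyle\sum_{i>i_0}|\mathcal A_i^+|\le\beta,\\ \text{and at most }\beta\text{ clients in }\mathcal S\text{ are connected to the root.}\end{gathered}\tag{11}$$

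**Step 5: backward induction.** For $i>i_0$ put $y_i^-=0$ and $y_i^+=\beta/(D\Delta_i)$. For $i\le i_0$ put

$$y_i^+=(1+C_0\delta^{1/2})f_{u_i}(y_{i+R}^+),\qquad y_i^-=(1-C_0\delta^{1/2})f_{u_i}(y_{i+R}^-),$$

where $C_0$ is a large constant.

We first compare these numbers with $Y$. For $i>i_0$ and $t\in I_i$ we have $Y(t)\lesssim p$ and $\Delta_i\le\delta^2$, so $Y(t)\le y_i^+$. The map $f_t$ does not amplify relative errors, and it multiplies absolute errors by at most $\Phi'(t)$. So (8) and $O(\log N)$ induction steps give

$$|y_i^\pm-Y(t)|\le\delta^{2/5}Y(t)+2\beta/(D\Delta_i)\qquad(t\in I_i).$$

Suppose that $u_i>b$ and $t_\infty-\Phi(u_i)\ge\delta^{1/4}$. Then $Y(t)\ge pG(t)\ge p\delta^{1/4}$. By (7), the last term is at most $\delta^{1/2}Y(t)\log^CN$. Each residue class modulo $R$ contains such an index, and relative errors are not amplified on the way from it to smaller indices. Hence

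$$y_i^\pm=(1\pm\delta^{1/3})Y(t)\qquad\text{for }t\in I_i,\text{ whenever }t_\infty-\Phi(u_i)\ge\delta^{1/4}.\tag{12}$$

Moreover $D\Delta_iy_i^\pm\ge N^{\eta/2}$ for all $i\le i_0$. For $u_i\le b$ this follows from (7), (12) and Lemma 3(2). For $u_i>b$ it follows from $y_i^\pm\ge pG(u_i)/2\ge p\delta^C$.

We now claim that it is likely that, for all $i$,

$$|\mathcal A_i^-|\ge D\Delta_iy_i^-,\qquad|\mathcal A_i^+|\le D\Delta_iy_i^+.\tag{13}$$

For $i>i_0$ this is (11). Assume it for $i+R$, and put

$$\rho^\pm=\min\Big(1,\,(1\pm3\delta^{1/2})\frac{y_{i+R}^\pm}{1-u_i}\Big).$$

By (10) and Chernoff's bound, marking with probability $\rho^+$ very likely marks at least $|\mathcal A_{i+R}^+|$ stubs of $H_{i+R}$. Marking with probability $\rho^-$ very likely marks at most $|\mathcal A_{i+R}^-|$ of them. By Step 4, we can couple the marks so that the first marked set contains $\mathcal A_{i+R}^+$. Separately, we can couple them so that the second is contained in $\mathcal A_{i+R}^-$. In both couplings the marks are independent of $\mathcal F$ and of the clients in $V_i$.

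Apply (9) with $\varphi(k)=1-(1-p)(1-\rho^\pm)^{k-1}$. Its main term is $D\Delta_if_{u_i}((1-u_i)\rho^\pm)$, which gives (13) for $i$. Each induction step adds only $N^{-\omega(1)}$ to the failure probability.

**Step 6: conclusion.** Take $N^{-c}=\delta^{1/7}$. The number of tree nodes in $V_i$ is $|\mathcal A_i|$. So (12) and (13) give the formula for $A_l$.

The number of children of $v\in V_i$ lies between its numbers of stubs in $\mathcal A_{i+R}^-$ and in $\mathcal A_{i+R}^+$. Use the same couplings, and apply (9) with

$$\varphi(k)=\mathbf 1\{k\in\mathcal K\}\,\mathbb P(\mathrm{Bin}(k-1,\rho^\pm)\ge d).$$

In the stated range of layers, (12) gives $\rho^\pm=(1+O(\delta^{1/3}))U(t)/(1-t)$ for all $t\in I_i$.

To remove this error in $\rho^\pm$, delete each success with probability $O(\delta^{1/3})$. By Markov's inequality, more than $\lfloor dN^{-c}\rfloor$ of the first $d_+$ successes are deleted with probability $O(\delta^{1/3}N^c)=o(N^{-c})$. So the error is absorbed by changing $d$ to $d_\pm$. Finally, sum over the batches of the layer, and take a union bound over the polynomially many pairs $(\mathcal K,d)$. ∎

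### 4.3 Tree Characteristics

Let $Z(d)$ be the number of non-root nodes with at least $d$ children, and put

$$F(d)=N\inf_{j\ge0}\Big(\frac{(M/N)^{\theta^j}}{d}\Big)^{\alpha_j},\qquad\alpha_j=\frac{1+\theta}{1+\theta^{2j+1}}.$$

**Theorem 2.** *It is likely that, for all $d\ge2$ with $F(d)\ge N^\varepsilon$,*

$$F(d)\Lambda^{-C}\le Z(d)\le F(d)\Lambda^C,\qquad\Lambda=\log(4dN/M).$$

Equating consecutive terms shows that the $j$-th one is the smallest for

$$d_j\le d\le d_{j+1},\qquad d_j=(N/M)^{(\theta^{-j}-\theta^j)/(1+\theta)}.$$

On that range the degree exponent is $1+\alpha_j$. For $\lambda=5/2$ the exponents are $2,\ 7/3,\ 27/11,\dots$, tending to $5/2$.

For $M=N$ we recover the tail $Nd^{1-\lambda}$ of the network. For $M\le N^{3-\lambda}$ only the term $j=0$ occurs. Then $Z(d)$ is $M/d$ up to logarithmic factors, so the exponent $\lambda$ is not visible at all.

*Proof.* Define $x_d$ by $\hat Y(x_d^\theta)=d\,x_d$. Solving term by term gives $F(d)=Nx_d^{1+\theta}$. Since $\theta^j\alpha_j\le1$, we have $Md^{-1-\theta}\le F(d)\le M/d$. Hence $L(x_d)\asymp\Lambda$. Also $x_d\ge N^{\varepsilon/2}t_*\gg a$.

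*The main term.* Write $J_d$ for $J_{\mathcal K,d}$ with all degrees allowed. Markov's inequality for the first two factorial moments of the binomial, with (A) and (2), gives

$$J_d(t)\lesssim\min\big\{(U(t)/d)^\theta,\ (U(t)/d)^2t^{\theta-2}\big\}.\tag{14}$$

Conversely, suppose that $a\le t\le\min(b,U(t)/d)$. A node with $4d/U\le k_v\le Cd/U$ has $(1-t)^{k_v-1}\gtrsim1$, and its binomial probability is at least $1/2$. By (A),

$$J_d(t)\gtrsim(U(t)/d)^\theta.\tag{15}$$

Lemma 3(2) gives $U(t)/d\le x_d(x_d/t)^\theta L(t)^C$ for $t\le x_d$, and $U(t)/d\le x_d\Lambda^C$ for $t\ge x_d$. Use the first bound in (14) below $x_d$ and the second above it. This gives $\int_a^{t_\infty}J_d\le x_d^{1+\theta}\Lambda^C$.

Now let $x'=x_d\Lambda^{-C'}$ with $C'$ large. On $[x',2x']$, Lemma 3(2) gives $U(t)/d\ge t$. So (15) gives $\int_{x'}^{2x'}J_d\ge x_d^{1+\theta}\Lambda^{-C}$.

Since $F(d_\pm)\asymp F(d)$, it remains to treat the nodes that Theorem 1 omits.

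*Outer nodes.* By (3), the omitted outer layers have $t_\infty-t_{l-1}\le N^{-c}$, for a smaller $c$. By (6), (11) and Chernoff's bound, they contain $O(MN^{-c})$ clients. They therefore contain at most that many nodes with two or more children. Very likely all their degrees are at most $\log^2N$, and for such $d$ we have $F(d)\ge M/\log^4N$. So these layers are negligible.

*Early nodes.* Their stubs lie behind those of the root, in batches $H_r$ with $u_r>t_1$. By Step 4, (12) and Lemma 3(2), each such stub belongs to $\mathcal A_r^+$, with the bound (13) on $|\mathcal A_r^+|$ in force, with conditional probability at most $\bar\rho=\hat Y(t_1)\log^CN$.

Early nodes have $\tau_v\le2a$. On the likely events above, the expected number of them with at least $d$ children is thus

$$\lesssim{\sum}'ak_v\min(1,k_v\bar\rho/d)\lesssim Na(\bar\rho/d)^\theta.$$

Now $\hat Y(t_1)\lesssim\hat Y(t_*^\theta)\le dx_d(x_d/t_*)^\theta$ and $Nt_*^{1+\theta}=1$. So this expectation is at most $N^\eta F(d)^\theta\log^CN\le N^{-3\eta}F(d)\log^CN$. Markov's inequality over dyadic values of $d$ completes the proof. ∎

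The first power law of the cascade can be found exactly.

**Theorem 3.** *Assume (B) and $N^\varepsilon\le M=o(N)$. For each fixed $d\ge2$, among the non-root nodes with at least two children, the fraction with exactly $d$ children converges in probability to*

$$\frac1{d(d-1)}.$$

*Proof.* Put $q=p^{1/(1+\theta)}$ and $\Lambda=\log(1/p)\to\infty$. Since $\hat Y(q^\theta)=q$, Lemma 3(2) and continuity give a point $w=q\Lambda^{O(1)}$ with $U(w)=w$.

For $t=q\Lambda^{O(1)}$, Lemma 3(1) shows that $U(t)=p\sigma(\Phi(t))(1+O(p^{1-\theta}\Lambda^{O(1)}))$. Under (B) we have $t\Phi'(t)/\Phi(t)\to\theta$. So Lemma 3(3) gives, for any fixed $A$,

$$U(sw)=(1+o(1))\,w\,s^{-\theta+o(1)}\qquad\text{uniformly for }\Lambda^{-A}\le s\le\Lambda^A.\tag{16}$$

Put $c_N=c_0(1+\theta)N/D$ and rescale the degrees as $k=x/w$. For fixed $s$, (B) and the Poisson limit of the binomial give

$$\frac{J_d(sw)}{c_Nw^\theta}\longrightarrow\int_0^\infty x^{-1-\theta}e^{-sx}\,\mathbb P\big(\mathrm{Poi}(xs^{-\theta})\ge d\big)\,dx=\sum_{j\ge d}\frac{\Gamma(j-\theta)}{j!}\,s^{-\theta j}(s+s^{-\theta})^{\theta-j}.$$

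Condition (A) controls both ends of the range of $x$.

We may integrate this limit over $s$. In the range of (16), the bound (14) dominates the left side by $Cs^{-\theta^2-o(1)}$ for $s\le1$ and by $Cs^{-2-\theta+o(1)}$ for $s\ge1$. Outside that range, the bounds in the proof of Theorem 2 give a contribution $O(\Lambda^{C-cA})$, which vanishes for large $A$.

With the substitution $r=s^{-1-\theta}$, the $j$-th term integrates to

$$\frac{\Gamma(j-\theta)}{(1+\theta)\,j!}\int_0^\infty r^{j-2}(1+r)^{\theta-j}\,dr=\frac{\Gamma(1-\theta)}{(1+\theta)\,j(j-1)}.$$

We have $Nw^{1+\theta}=M\Lambda^{O(1)}$. The errors of Theorem 1, the omitted nodes and the omitted outer part of the integral are $O(MN^{-c})$ in total. Therefore, in probability,

$$Z(d)\sim\frac{c_0\,\Gamma(1-\theta)\,Nw^{1+\theta}}{d-1},$$

and the claim follows. ∎

The same law gives the size of a merger in the Bolthausen–Sznitman coalescent with many blocks [16]. That coalescent is the genealogy of Neveu's branching process, which has infinite mean [17]. We have not used this connection.

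We turn to the layer sizes. Let $M_*=p\sum'(1-(1-t_\infty)^{k_v})\asymp M$. This is asymptotically the number of clients connected to the root.

**Theorem 4.** *It is likely that, in the range of Theorem 1 with $l\ge2$,*

$$A_l=M_*+O\Big(M\big(t_{l-1}+p\,t_{l-1}^{-1-\theta}+N^{-c}\big)\Big),\qquad A_l\lesssim\min\{Nt_l,\ M(t_\infty-t_{l-1})\},$$

*and that the number of links in the tree is*

$$M_*\,\frac{\log\log(3N/M)}{|\log(\lambda-2)|}+O(M).$$

The layers are thus small at first, stay at $(1+o(1))M_*$ while $p^{1/(1+\theta)}\ll t_{l-1}\ll1$, and finally decay at least geometrically. The size of the tree is linear in $M$ up to a doubly logarithmic factor, so the law $M^{0.8}$ of [11] does not hold asymptotically in this model.

*Proof.* A change of variables in each term of $\sigma$ gives

$$pD\int_{t_{l-1}}^{t_l}\sigma=pD\int_{t_{l-1}}^{t_\infty}G=M_*-O(Mt_{l-1}).$$

The bounds on $A_l$ follow from Theorem 1, Lemma 3(1) and $Y\le1$.

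Put $q=p^{1/(1+\theta)}$, and consider the layers with $q\le t_{l-1}\le b$. Since $t_l\ge2t_{l-1}$ there, their errors sum to $O(M)$. We have $\log(1/t_l)=\theta\log(1/t_{l-1})+O(1)$ and $L(\max(q,t_1))\asymp L(p)$. So the number of these layers is $\log\log(3/p)/|\log\theta|+O(1)$.

The other layers contribute $O(M)$ in total:

- Those with $l\ge2$ and $t_l\le p^2$ contribute $O(Np^2)$.
- Only $O(1)$ further layers have $t_{l-1}<\min(q,b)$. No layer has more tree nodes than there are clients.
- Those with $t_{l-1}>b$ give a geometric series, by (3).
- The omitted outer layers contain $O(MN^{-c})$ clients, at depth $O(\log^2N)$ by (11). ∎

## 5 Conclusions

A forward recursion for the cut-offs and a backward recursion for the clients together determine the tomography of a multicast tree. They confirm the picture of [1] for the network. They also show that the similarity between tree and network is lost when the clients are sparse: the tree then has its own exponents, a universal branching law and a plateau of equal layers.

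The results are asymptotic. They concern the Molloy–Reed multigraph with $2<\lambda<3$, rooted at its largest hub, with ties between shortest paths broken by the queue order. Theorem 1 omits the outermost $O(N^{1-c})$ nodes of the root's component, and Theorem 2 leaves logarithmic factors undetermined. Other tie-breaking rules and correlated degrees are not covered.

## Appendix A: Solving the Backward Recursion

We prove Lemma 3. Put $\gamma(t)=t\Phi'(t)/\Phi(t)$ and $h(t)=t\sigma(t)$. Concavity gives $\gamma\le1$, and (2) gives $\gamma\gtrsim1$ on $[a,b]$. The definition of $\sigma$ gives

$$h(t)=tG(t)+\gamma(t)\,h(\Phi(t)).\tag{17}$$

On $[b,t_\infty]$, the derivatives $\Phi_j'$ and $\Phi_j''$ decay geometrically in $j$. This follows from (3), from $\Phi'(t_\infty)\le1-b$ and from the bound on $\Phi''$. So $\sigma$ and $\sigma'$ are bounded there.

**Part 1.** Below $b$, the points of an orbit at least double at each step. So (17) gives $h\lesssim1$. On $[b,\min(1/2,t_\infty)]$ we have $h\ge tG\gtrsim1$. An orbit reaches this interval in $O(\log L(t))$ steps, each of which costs at most a constant factor. Hence $h(t)\ge L(t)^{-C}$.

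For $0\le y\le1-t$ we have $f_t(y)=pG(t)+(1-p)(\Phi(t+y)-\Phi(t))$. Therefore

$$0\le pG(t)+\Phi'(t)y-f_t(y)\lesssim p\,t^{\theta-1}y+t^{\theta-2}y^2.$$

The left inequality gives $Y\le p\sigma$, and so $U(t)\lesssim pt^{-\theta}$. The right inequality shows that $g=p\sigma-Y$ satisfies

$$g(t)\le\Phi'(t)\,g(\Phi(t))+Cp^2t^{-2-\theta}.$$

Hence $g\lesssim p^2$ on $[b,t_\infty]$. Below $b$, we get $tg(t)\le\Phi(t)g(\Phi(t))+Cp^2t^{-1-\theta}$. Summing along the orbit gives $tg(t)\lesssim p^2t^{-1-\theta}$.

**Part 2.** On $[b,t_\infty]$ we have $\hat Y\asymp p$ and $Y\lesssim p$. For $t\le1/2$ we also have $Y\ge pG\gtrsim p$.

Now let $a\le t\le b$. Then $Y(t)=pG(t+U)+\Phi(t+U)-\Phi(t)$ with $U=U(t)\gtrsim p$. By (2),

$$Y(t)\asymp\min\big(t^{\theta-1}U,\ U^\theta\big).\tag{18}$$

The function $\hat Y$ solves the corresponding equation exactly:

$$\hat Y(t)=\min\big(t^{\theta-1}\hat Y(t^\theta),\ \hat Y(t^\theta)^\theta\big).$$

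Indeed, the second entry is the infimum of the terms $j\ge1$ of $\hat Y(t)$. In the first entry, the term $j=0$ is $p/t$. Its $j$-th term is at least the $j$-th term of $\hat Y(t)$, because $1-\theta+\theta^{2j+1}\ge\theta^{2j}$.

Also $\hat Y(\Phi(t))\asymp\hat Y(t^\theta)$. So each application of (18) adds $O(1)$ to $|\log(Y/\hat Y)|$. There are $O(\log L(t))$ applications, which proves both bounds.

Finally, the $j$-th term of $t\hat Y(t)$ is $p^{\theta^j}(t^{1+\theta})^{(1-\theta^{2j})/(1+\theta)}$. Its two exponents sum to at most one, so it is at least $\min(p,t^{1+\theta})$.

**Part 3.** Let $N\to\infty$ and $t\to0$ with $t\ge a$. Under (B), the sums defining $\Phi$ and its derivatives are asymptotic to Gamma integrals:

$$\Phi\sim\frac{c_N\Gamma(1-\theta)}{\theta}\,t^\theta,\qquad\Phi'\sim c_N\Gamma(1-\theta)\,t^{\theta-1},\qquad\Phi''\sim-c_N\Gamma(2-\theta)\,t^{\theta-2},$$

where $c_N=c_0(1+\theta)N/D$. Thus $\gamma\to\theta$, and $t\gamma'/\gamma=1+t\Phi''/\Phi'-\gamma\to0$.

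Put $\psi=th'/h$. Differentiating (17), and using $\gamma\,h(\Phi)\le h$ and Part 1, gives

$$|\psi(t)|\le CtL(t)^C+|t\gamma'(t)/\gamma(t)|+\gamma(t)\,|\psi(\Phi(t))|.$$

Decrease $b$ so that $\gamma\le(1+\theta)/2$ on $[a,b]$ for large $N$. Since $\psi$ is bounded on $[b,\Phi(b)]$, the inequality shows that it is bounded on $[a,b]$. Iterating the inequality $j$ times gives $\limsup|\psi(t)|\le C((1+\theta)/2)^j$ for every $j$. Hence $\psi\to0$, that is, $t\sigma'(t)/\sigma(t)\to-1$. ∎
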